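\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\MMS}{\mathrm{MMS}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Truthful Constant-Factor Approximation for Nash Social Welfare with Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first polynomial-time truthful mechanism that approximates Nash social welfare with additive valuations to within a constant. It works in the percentage fee model of Dobzinski, Oren and Vondr\'ak \cite{DOV26}, where the best previous polynomial-time ratio for $n$ agents and $m$ items was $O(\min\{n^2,m/n\})$, attained by a deterministic mechanism. Our mechanism is randomized and has ratio $e^{1/e}+\epsilon\approx 1.445+\epsilon$. Reporting the truth is a dominant strategy for every risk-neutral or risk-averse agent.

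The mechanism computes a spending-restricted market equilibrium and rounds it so that each item's expected share in the value of an agent's bundle equals the money she spends on it. Truthfulness follows from a convexity property of the value of the market, which we prove by induction on the spending forest.
\end{abstract}

\section{Introduction}

In the Nash Social Welfare problem with additive valuations, a set $\calG$ of $m$ indivisible items is to be divided among a set $\calA$ of $n$ agents. Agent $i$ has a value $v_{ij}\in\Q_{\ge0}$ for each item $j$, and values a set $S$ at $v_i(S)=\sum_{j\in S}v_{ij}$. We seek disjoint bundles $(S_i)_{i\in\calA}$ that maximize
\[
\NSW=\Big(\prod_{i\in\calA}v_i(S_i)\Big)^{1/n},
\]
and we write $\opt$ for the maximum. We study the case where $v_i$ is private to agent $i$. In the \emph{percentage fee model} \cite{DOV26}, a mechanism collects reported valuations and outputs an allocation together with a rate $r_i\in[0,1)$ for each agent. Agent $i$ pays an $r_i$ fraction of the value she obtains, as with a royalty. Her \emph{profit} is thus $(1-r_i)\,v_i(S_i)$, where $v_i$ is her true valuation. The mechanism is judged by the Nash social welfare of its allocation.

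With public valuations the problem is APX-hard \cite{Lee17}, and several constant-factor approximations are known. Cole and Gkatzelis \cite{CG15} obtained the first by rounding a spending-restricted market equilibrium. Cole, Devanur, Gkatzelis, Jain, Mai, Vazirani and Yazdanbod \cite{CDG17} described this equilibrium by a convex program, whose integrality gap they placed between $e^{1/e}$ and $2$. Barman, Krishnamurthy and Vaish \cite{BKV18} achieved the ratio $e^{1/e}+\epsilon$. Feng and Li \cite{FL25} extended that ratio to weighted agents using Shmoys--Tardos rounding \cite{ST93}, and Feng, Hu and Li \cite{FHL26} showed that the same rounding applies to the program of \cite{CDG17}. Recently, Viswanathan \cite{Vis26} reached $e^{1/e}-c$ for some constant $c>0$.

Much less is known with private valuations. With ordinary payments, no deterministic truthful mechanism has a bounded ratio, even for two agents and two items \cite{DOV26}. Positive results exist for single-parameter agents \cite{BGJ19}. For divisible items, Cole, Gkatzelis and Goel \cite{CGG13} obtained a truthful constant-factor approximation by running the VCG mechanism on the logarithms of the values and withholding resources in place of payments.

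Dobzinski, Oren and Vondr\'ak \cite{DOV26} introduced percentage fees to handle general settings. They showed that exact maximization of Nash social welfare is truthful in their model, and then turned to efficient mechanisms. Their polynomial-time mechanism, which also covers subadditive valuations, has ratio $O(\min\{n^2,m/n\})=O(m^{2/3})$. They obtain better ratios in time exponential in $n$, but these too grow polynomially. They also prove that, for constant $n$ and already for additive valuations, no polynomial-time maximal-in-range mechanism beats the ratio $n$ by a constant, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. Their work leaves open whether truthfulness, polynomial time and a constant ratio can be had together for additive valuations.

\subsection{Our Results and Techniques}

We show that they can, if the mechanism may use randomness. An agent who faces a lottery evaluates it according to her attitude to risk, so we use the following notion.

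\begin{definition}
Let $u:\R_{\ge0}\to\R\cup\{-\infty\}$ be non-decreasing. A randomized mechanism is \emph{$u$-truthful} if, for every agent, every true valuation of hers and all reports of the others, reporting the true valuation maximizes $\E[u(\text{profit})]$.
\end{definition}

Linear $u$ gives the usual truthfulness in expectation, and concave $u$ describes a risk-averse agent. For deterministic mechanisms, every strictly increasing $u$ gives the notion of \cite{DOV26}.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1]$ there is a randomized mechanism with rates in $[0,1)$ that is $u$-truthful for all non-decreasing concave $u$ simultaneously, and that under truthful reports satisfies
\[
\E[\NSW]\ \ge\ \exp\big(\E[\ln\NSW]\big)\ \ge\ \frac{\opt}{e^{1/e}+\epsilon}.
\]
It runs in time polynomial in the input size and $\log\frac1\epsilon$.\footnote{All probabilities are rational, so exact sampling from fair bits takes expected polynomial time. Each $1-r_i$ is output exactly as a product of rational powers of rational numbers, and can be evaluated to any precision in polynomial time.}
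\end{theorem}

The rates in Theorem~\ref{thm:main} can be close to $1$. This is not the source of truthfulness: the theorem covers $u=\ln$, and such an agent's comparisons are unaffected when all profits are scaled by a constant. High rates are needed only to serve all concave $u$ at once without ever paying an agent. If either requirement is dropped, the same allocation rule leaves each agent a constant fraction of her maximin share \emph{after} fees. Here the maximin share $\MMS_i$ is the maximum, over partitions of $\calG$ into $n$ bundles, of the least value of a bundle under $v_i$.

\begin{theorem}\label{thm:fees}
The allocation rule of Theorem~\ref{thm:main} can be combined with either of the following polynomial-time fee rules. The profit bounds hold whenever the reports admit an allocation of positive Nash social welfare.
\begin{enumerate}[label=(\alph*)]
\item The rates lie in $[0,1)$ and are fixed before the allocation is drawn. The mechanism is $\ln$-truthful, and a truthful agent $i$ has $\exp(\E[\ln(\text{profit})])\ge\MMS_i/(3.94+2\epsilon)$.
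\item The rates are below $1$ but may be negative on some outcomes. The mechanism is $u$-truthful for all non-decreasing concave $u$. A truthful agent $i$ has profit at least $\MMS_i/(3.94+2\epsilon)$ with probability $1$, and her expected payment is non-negative.
\end{enumerate}
\end{theorem}

Whether a constant ratio is attainable by a deterministic mechanism, or by a distribution over deterministic truthful mechanisms, remains open.

The standard approach to randomized truthful mechanisms is to optimize exactly over a fixed family of lotteries \cite{LS11,DRY11}. The rounding schemes used there may leave an agent with nothing, which makes the Nash social welfare zero. We instead let the rounding depend on the reports, and control one statistic of it. Let $b_{ij}$ be the money that agent $i$ spends on item $j$ in a spending-restricted equilibrium. We round so that
\begin{equation}\label{eq:share}
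\E\left[\frac{v_{ij}\,\mathbf 1[j\in S_i]}{v_i(S_i)}\right]=b_{ij}.
\end{equation}
To achieve this, we draw a Shmoys--Tardos bundle and, if it is too valuable, split it in two with a suitable probability. The loss in $\E[\ln v_i(S_i)]$ is at most $1/e$, as in the analyses of \cite{FL25,FHL26}, which do not have to satisfy \eqref{eq:share}. The lotteries of different agents can be run jointly because the spending graph is a forest.

For incentives, let $F$ be the optimal value of the convex program behind the equilibrium. Being a maximum of affine functions, $F$ is convex in the numbers $\ln v_{ij}$. We prove the stronger fact that $e^F$ is convex in the vector $v_i$ itself, and that the numbers $e^F b_{ij}/v_{ij}$ form a subgradient. By \eqref{eq:share}, this is the condition under which a multiple of $e^F$ can be a truthful agent's profit, in the spirit of Rochet's characterization \cite{Roc87}. As in the insurance scheme of Dughmi and Peres \cite{DP12}, we choose the fees so that a truthful agent bears no risk, and this handles all concave $u$.

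We use one known result about markets.

\begin{theorem}[\cite{BGHM19}; see also \cite{CDG17}]\label{thm:market}
Consider a linear Fisher market with rational budgets $B_i>0$, earning limits $L_j>0$ and values $v_{ij}\ge0$, in which every good has positive value to some buyer. Call a non-negative matrix a \emph{spending} if it vanishes wherever $v_{ij}=0$, row $i$ sums to $B_i$, and column $j$ sums to at most $L_j$. If a spending exists, then one can compute in polynomial time rational prices $p_j>0$ and a rational spending in which column $j$ sums to $\min\{p_j,L_j\}$ and each buyer $i$ spends only on goods that maximize $v_{ij}/p_j$.
\end{theorem}

\section{$(e^{1/e}+\epsilon)$-Approximation Using a Market with Reserve Prices}

Call a profile $v$ \emph{matchable} if the agents can be matched to distinct items that they value positively, that is, if $\opt>0$. If the reported profile is not matchable, the mechanism allocates nothing and sets all rates to $0$. Otherwise it solves the program of Section~\ref{sec:cp}, and draws an allocation and sets the rates as in Section~\ref{sec:round}. Section~\ref{sec:analysis} contains the analysis. We may assume that $\epsilon$ is rational, and we put $\eta=\epsilon/(2m)$.

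\subsection{The Convex Program}\label{sec:cp}

Let $\psi(q)=(q+\eta)\ln(q+\eta)-\eta\ln\eta$. This function is convex, with $\psi(0)=0$, $\psi(1)\ge0$ and $\psi'(q)=1+\ln(q+\eta)$. For a non-negative matrix $b$ that vanishes wherever $v_{ij}=0$, write $q_j=\sum_i b_{ij}$ and
\[
f_v(b)=\sum_{i,j:\,b_{ij}>0}b_{ij}\ln v_{ij}-\sum_{j\in\calG}\psi(q_j).
\]
Column sums of other matrices are marked accordingly, so that $q'$ belongs to $b'$. We consider the program
\begin{equation}\label{CP}\tag{CP}
F(v)=\max\Big\{f_v(b)\ :\ \sum_{j}b_{ij}=1\ \ \forall i\in\calA,\qquad q_j\le1\ \ \forall j\in\calG\Big\}.
\end{equation}
It is feasible exactly when $v$ is matchable. For $\eta=0$ it is the program of \cite{CDG17}. The parameter $\eta$ acts as a reserve price, and will keep the rates non-negative.

\begin{lemma}\label{lem:eq}
For matchable $v$, we can compute in polynomial time a rational optimal solution $b$ of \eqref{CP} whose support is a forest, and positive rationals $(p_j)_{j\in\calG}$ and $(h_i)_{i\in\calA}$, such that
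\begin{enumerate}[label=(E\arabic*)]
\item $v_{ij}\le h_ip_j$ for all $i,j$, with equality if $b_{ij}>0$;
\item $p_j=q_j+\eta$ if $q_j<1$, and $p_j\ge1+\eta$ if $q_j=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each agent budget $1$ and each item earning limit $1+\eta$. For each item, add a buyer with budget $\eta$ who values only that item. Apply Theorem~\ref{thm:market}, let $b$ be the spending of the original agents, and let $h_i=\max_jv_{ij}/p_j$. Then $b$ is feasible, and (E1) and (E2) hold. While the support of $b$ contains a cycle, alternately raise and lower the entries along it until one becomes zero. This preserves all row and column sums, and so preserves (E1) and (E2).

It remains to check optimality. By (E1) and $\sum_jq'_j=n$, every feasible $b'$ satisfies
\[
f_v(b')\le\sum_i\ln h_i-n+\sum_j\big(q'_j(1+\ln p_j)-\psi(q'_j)\big),
\]
with equality for $b'=b$. The $j$-th term of the last sum is concave in $q'_j$, with derivative $\ln p_j-\ln(q'_j+\eta)$. By (E2), it is maximized over $[0,1]$ at $q'_j=q_j$.
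\end{proof}

Given this solution, define
\[
N_i=\{j:b_{ij}>0\},\qquad x_{ij}=\frac{b_{ij}}{\min\{p_j,1\}},\qquad V_i=h_i\prod_{j\in N_i}\max\{p_j,1\}^{b_{ij}}.
\]
By (E2) we have $q_j\le\min\{p_j,1\}$, so $\sum_ix_{ij}\le1$ for every item $j$.

Let $v_{-i}$ be the profile of the $n-1$ agents other than $i$, and let $F(v_{-i})$ be the value of \eqref{CP} for those agents, which is $0$ if $n=1$. We define
\[
U_i(v)=\exp\big(F(v)-F(v_{-i})\big)
\]
if $v$ is matchable, and $U_i(v)=0$ otherwise. The next theorem, proved in Section~\ref{sec:U}, collects the properties of $U_i$ that we need.

\begin{theorem}\label{thm:U}
Let $v$ be matchable, let $(b,p,h)$ be as in Lemma~\ref{lem:eq}, and let $i\in\calA$.
\begin{enumerate}[label=(\alph*)]
\item For every valuation $v'_i$, we have $\displaystyle U_i(v'_i,v_{-i})\ge U_i(v)\sum_{j\in N_i}b_{ij}\frac{v'_{ij}}{v_{ij}}$.
\item $U_i(v)\le V_i$, and $\eta\,U_i(v)\le v_{ij}$ for every $j\in N_i$.
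\item $U_i(v)\ge\MMS_i/\big(e(1+m\eta)\big)$.
\end{enumerate}
\end{theorem}

\subsection{The Rounding Algorithm and the Fees}\label{sec:round}

In this subsection $v$ is the reported profile. We first build a lottery for each agent separately.

\begin{lemma}\label{lem:local}
For each agent $i$, we can compute in polynomial time an explicit distribution $\mu_i$ over non-empty subsets of $N_i$ such that, for $S\sim\mu_i$,
\begin{enumerate}[label=(L\arabic*)]
\item $\Pr[j\in S]\le x_{ij}$ for every $j\in N_i$;
\item $\E\big[\mathbf 1[j\in S]/v_i(S)\big]=b_{ij}/v_{ij}$ for every $j\in N_i$;
\item $\E[\ln v_i(S)]\ge\ln V_i-1/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p(S)=\sum_{j\in S}p_j$, so that $v_i(S)=h_ip(S)$ for all $S\subseteq N_i$ by (E1). Call $j\in N_i$ \emph{large} if $p_j\ge1$, and \emph{small} otherwise. A large item has $b_{ij}=x_{ij}$, and a small item has $b_{ij}=p_jx_{ij}$. Let $g(t)=-t\ln t$. This function is concave, is at most $1/e$, and has $g(1)=0$.

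\emph{Drawing a set of small items.} We use the sorted layout of Shmoys and Tardos \cite{ST93}. In order of non-increasing price, give the small items consecutive half-open intervals of lengths $x_{ij}\le1$, starting at $0$. For $z\ge0$, let $\pi(z)$ be the price of the item whose interval contains $z$, or $0$ if there is none. Then $\pi$ is non-increasing and $\int_0^\infty\pi=\sum_{j\text{ small}}b_{ij}\le1$.

Draw $\tau$ uniformly from $[0,1)$, and let $T$ be the set of items whose intervals contain one of the points $\tau,\tau+1,\tau+2,\dots$. Then $\Pr[j\in T]=x_{ij}$ for each small $j$, and $T$ takes at most $m+1$ values. If $T\ne\emptyset$, its first item has price below $1$, and its other items have total price
\[
\sum_{t\ge1}\pi(\tau+t)\le\int_\tau^\infty\pi\le1.
\]

\emph{Splitting it.} For each value of $T$, we define non-negative weights $\rho_T$ on the non-empty subsets of $T$ such that
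\begin{equation}\label{eq:rho}
\sum_{S\ni j}\rho_T(S)=1\ \text{ and }\ \sum_{S\ni j}\rho_T(S)\,p(S)\le1\quad\forall j\in T,
\qquad\quad\sum_S\rho_T(S)\,g(p(S))\le\frac1e.
\end{equation}
If $T=\emptyset$ there is nothing to define. If $T\neq\emptyset$ and $p(T)\le1$, put weight $1$ on $T$ itself. Otherwise, the first item and the other items partition $T$ into two non-empty sets, each of price at most $1$. Name them $A$ and $C$ so that $a:=p(A)\ge c:=p(C)$. Since $a+c>1$, the number $\lambda=(1-a)/c$ lies in $[0,1)$. Set
\[
\rho_T(T)=\lambda,\qquad\rho_T(A)=\rho_T(C)=1-\lambda.
\]
The first condition in \eqref{eq:rho} is immediate. The sum in the second is $a+\lambda c=1$ for $j\in A$, and $c+\lambda a\le a+\lambda c=1$ for $j\in C$. For the third, concavity gives
\[
\lambda g(a+c)+(1-\lambda)g(a)+(1-\lambda)g(c)\ \le\ g(a+\lambda c)+\frac1e\ =\ \frac1e.
\]

\emph{The lottery.} Let $\rho=\E_T[\rho_T]$, so that $\sum_{S\ni j}\rho(S)=x_{ij}$ for each small $j$. Define $\mu_i(\{j\})=b_{ij}$ for each large $j$, and $\mu_i(S)=\rho(S)\,p(S)$ for each non-empty set $S$ of small items. The latter sets have total mass $\sum_{j\text{ small}}p_jx_{ij}=\sum_{j\text{ small}}b_{ij}$, so $\mu_i$ is a distribution.

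For a large item, (L1) and (L2) are immediate. For a small item, (L1) follows by averaging the second condition in \eqref{eq:rho} over $T$, and the left side of (L2) is
\[
\sum_{S\ni j}\frac{\rho(S)}{h_i}=\frac{x_{ij}}{h_i}=\frac{b_{ij}}{v_{ij}}.
\]
Finally,
\[
\E[\ln v_i(S)]=\ln h_i+\sum_{j\text{ large}}b_{ij}\ln p_j-\sum_S\rho(S)\,g(p(S))\ \ge\ \ln V_i-\frac1e.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glue}
In polynomial time we can draw disjoint bundles $(S_i)_{i\in\calA}$ such that $S_i$ has distribution $\mu_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $y_{ij}=\Pr_{S\sim\mu_i}[j\in S]$. By (L1), $\sum_iy_{ij}\le1$ for every item $j$. Root each tree in the support of $b$ at an agent, and draw that agent's bundle from her distribution. Then proceed downwards.

Consider an item $j$ whose parent $i$ has already drawn $S_i$. If $j\in S_i$, no child of $j$ is selected. Otherwise we select at most one child, choosing child $k$ with probability $y_{kj}/(1-y_{ij})$. These probabilities sum to at most $1$. Each child $k$ then draws $S_k$ from $\mu_k$, conditioned on $j\in S_k$ if she was selected and on $j\notin S_k$ if she was not.

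By induction $S_i\sim\mu_i$, so $k$ is selected with probability exactly $y_{kj}$, and hence $S_k\sim\mu_k$. An item can be taken only by its parent or by its selected child, and never by both.
\end{proof}

The mechanism outputs the allocation of Lemma~\ref{lem:glue}. Items outside the bundles remain unallocated. For Theorem~\ref{thm:main}, the rates are given by
\begin{equation}\label{eq:fee}
1-r_i=\frac{\kappa\,U_i(v)}{v_i(S_i)}
\end{equation}
with $\kappa=\eta$. Since $S_i$ is a non-empty subset of $N_i$, Theorem~\ref{thm:U}(b) shows that $r_i\in[0,1)$. Computing all the rates takes $n$ further applications of Lemma~\ref{lem:eq}, one for each $v_{-i}$.

\subsection{The Analysis}\label{sec:analysis}

We begin with the approximation ratio. The next lemma is the upper bound of \cite{CG15}, adjusted for the reserve price.

\begin{lemma}\label{lem:ub}
For matchable $v$, we have $n\ln\opt\le\sum_i\ln V_i+m\eta$.
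\end{lemma}

\begin{proof}
Let $\varphi(t)=t$ for $0\le t\le1$, and $\varphi(t)=1+\ln t$ for $t>1$. Then $1+\ln t\le\varphi(t)\le t$. Moreover $\varphi$ is subadditive, because it is concave and $\varphi(0)=0$. By (E1), an optimal allocation $(S_i^*)$ satisfies
\[
\ln v_i(S_i^*)\le\ln h_i+\ln p(S_i^*)\le\ln h_i-1+\sum_{j\in S_i^*}\varphi(p_j).
\]
Checking the two cases of (E2) gives $\varphi(p_j)\le q_j+\eta+q_j\ln\max\{p_j,1\}$. We sum over the agents and use $\sum_jq_j=n$ to obtain
\[
n\ln\opt\le\sum_i\ln h_i+m\eta+\sum_jq_j\ln\max\{p_j,1\}=\sum_i\ln V_i+m\eta.\qedhere
\]
\end{proof}

By (L3) and Lemma~\ref{lem:ub}, truthful reports give $\E[\ln\NSW]\ge\ln\opt-1/e-\epsilon/2$. For $\epsilon\in(0,1]$ we have $e^{1/e+\epsilon/2}\le e^{1/e}+\epsilon$. Together with Jensen's inequality, this proves the ratio in Theorem~\ref{thm:main}.

We turn to incentives. Fix an agent $i$ with true valuation $v_i$, and fix the reports $v_{-i}$ of the others. Write $v=(v_i,v_{-i})$.

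\begin{lemma}\label{lem:dev}
Suppose that $i$ reports $\hat v_i$, that $\hat v=(\hat v_i,v_{-i})$ is matchable, and that $i$ receives the random bundle $S$. Then
\[
U_i(\hat v)\cdot\E\left[\frac{v_i(S)}{\hat v_i(S)}\right]\le U_i(v).
\]
\end{lemma}

\begin{proof}
Let $\hat b$ and $\hat N_i$ be computed from $\hat v$. By additivity and (L2),
\[
\E\left[\frac{v_i(S)}{\hat v_i(S)}\right]=\sum_{j\in\hat N_i}v_{ij}\,\E\left[\frac{\mathbf 1[j\in S]}{\hat v_i(S)}\right]=\sum_{j\in\hat N_i}\hat b_{ij}\frac{v_{ij}}{\hat v_{ij}}.
\]
Now apply Theorem~\ref{thm:U}(a) to the profile $\hat v$, with $v_i$ in the role of $v'_i$.
\end{proof}

Consider the fee rule \eqref{eq:fee} with any constant $\kappa>0$. If $i$ reports truthfully, her profit is $\kappa U_i(v)$ with probability $1$. This includes the case where $v$ is not matchable. If she reports $\hat v_i$, her profit is $0$ when $\hat v$ is not matchable, and is $\kappa U_i(\hat v)\,v_i(S)/\hat v_i(S)$ otherwise. By Lemma~\ref{lem:dev}, its expectation is at most $\kappa U_i(v)$. Hence, for every non-decreasing concave $u$, any report gives
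\[
\E[u(\text{profit})]\le u\big(\E[\text{profit}]\big)\le u\big(\kappa U_i(v)\big),
\]
and the truthful report attains this bound. The proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Theorem~\ref{thm:fees}]
Let $\kappa=0.69<e^{-1/e}$. For a matchable reported profile $v$, let $G_i(v)=\exp(\E[\ln v_i(S_i)])$, which can be computed from $\mu_i$. By (L3) and both bounds on $U_i$ in Theorem~\ref{thm:U}(b) and (c),
\begin{equation}\label{eq:G}
G_i(v)\ \ge\ e^{-1/e}V_i\ \ge\ \kappa U_i(v)\ \ge\ \frac{0.69\,\MMS_i}{e(1+\epsilon/2)}\ \ge\ \frac{\MMS_i}{3.94+2\epsilon}.
\end{equation}

For part (a), set $1-r_i=\kappa U_i(v)/G_i(v)$. This does not depend on the random allocation, and it lies in $(0,1]$ by \eqref{eq:G}. A truthful agent has $\E[\ln(\text{profit})]=\ln(\kappa U_i(v))$, and \eqref{eq:G} gives the profit bound. A report $\hat v_i$ gives $-\infty$ if $\hat v$ is not matchable. Otherwise, by Jensen's inequality and Lemma~\ref{lem:dev}, it gives
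\[
\ln\big(\kappa U_i(\hat v)\big)+\E\left[\ln\frac{v_i(S)}{\hat v_i(S)}\right]\le\ln\big(\kappa U_i(v)\big).
\]

For part (b), use \eqref{eq:fee} with this $\kappa$. We have already shown truthfulness, and that a truthful agent's profit is always $\kappa U_i(v)$. Her expected payment is $\E[v_i(S_i)]-\kappa U_i(v)\ge G_i(v)-\kappa U_i(v)\ge0$.
\end{proof}

\section{Convexity and Bounds for $U_i$: Proof of Theorem~\ref{thm:U}}\label{sec:U}

Fix $v$, $(b,p,h)$ and $i$ as in the theorem. The main step is to show that, when agent $i$ changes her spending, the other agents can adjust at a cost no greater than the relative entropy of her change.

For $a\ge0$ and $c>0$, let $D(a,c)=a\ln(a/c)-a+c$, where $0\ln0=0$. This function is homogeneous of degree one. Also, $D(a+z,c+z)$ is non-increasing in $z\ge0$, since its derivative is $\ln y+1-y\le0$ with $y=(a+z)/(c+z)$. Consequently, for $\beta>0$ and $\beta',\theta,z\ge0$ with $z+\theta\beta>0$,
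\begin{equation}\label{eq:D}
D(z+\theta\beta',\,z+\theta\beta)\le\theta\,D(\beta',\beta).
\end{equation}

\begin{lemma}\label{lem:adjust}
Suppose that $b_{ij}<1$ for all $j$. Let $c\in[0,1]^{\calG}$ vanish outside $N_i$, and let $\sigma=\sum_jc_j$. There is a non-negative matrix $b'$, supported within the support of $b$, whose row $i$ equals $c$, whose other rows sum to $1$, whose columns sum to at most $1$, and for which
\[
f_v(b')\ \ge\ F(v)+(\sigma-1)(\ln h_i-1)-\sum_{j\in N_i}D(c_j,b_{ij}).
\]
\end{lemma}

\begin{proof}
Root the tree containing $i$ at $i$. The other trees are left unchanged. For an item $j$ in this tree, let $\beta_j$ be the amount that its parent spends on it, and let $\calG_j$ consist of $j$ and all items below it. We have $0<\beta_j<1$. This holds by assumption if the parent is $i$, and any other agent spends a positive amount on her own parent.

We prove the following claim by induction from the leaves.
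\begin{quote}
Suppose that the parent's spending on $j$ is changed from $\beta=\beta_j$ to any $\beta'\in[0,1]$. Then the edges below $j$ can be given new non-negative values so that every agent below $j$ still spends $1$, every $l\in\calG_j$ has $q'_l\le1$ with equality if $q_l=1$, and
\[
\sum_{l\in\calG_j}D(q'_l+\eta,\,q_l+\eta)\le D(\beta',\beta).
\]
\end{quote}
Let $\theta_k=b_{kj}/(1-\beta)$ for each child $k$ of $j$, and let $\theta_0=(1-q_j)/(1-\beta)$. These numbers are non-negative and sum to $1$. Set $b'_{kj}=\theta_k(1-\beta')$. Then
\begin{align*}
q_j&=(1-\theta_0)+\theta_0\beta, & q'_j&=(1-\theta_0)+\theta_0\beta',\\
1-b_{kj}&=(1-\theta_k)+\theta_k\beta, & 1-b'_{kj}&=(1-\theta_k)+\theta_k\beta'.
\end{align*}
Thus $q'_j\le1$, with equality if $q_j=1$, since then $\theta_0=0$. By \eqref{eq:D}, item $j$ contributes at most $\theta_0D(\beta',\beta)$ to the sum in the claim.

A child $k$ spends $1-b_{kj}>0$ in total on her own children. Multiply each of these amounts by $(1-b'_{kj})/(1-b_{kj})$. She then spends $1$ again, and each new amount lies in $[0,1]$. Apply the induction hypothesis to each child $l$ of $k$. By homogeneity and \eqref{eq:D}, the items below $k$ contribute at most
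\[
\sum_{l\text{ child of }k}D(b'_{kl},b_{kl})=D(1-b'_{kj},\,1-b_{kj})\le\theta_kD(\beta',\beta).
\]
Since $\theta_0+\sum_k\theta_k=1$, the claim follows. The base case is the case in which $j$ has no children.

Apply the claim to each $j\in N_i$ with $\beta'=c_j$. The subtrees are disjoint, so we obtain a matrix $b'$ with the required support, rows and columns. It has $q'_j=1$ whenever $q_j=1$, and
\begin{equation}\label{eq:cost}
\sum_{j\in\calG}D(q'_j+\eta,\,q_j+\eta)\le\sum_{j\in N_i}D(c_j,b_{ij}).
\end{equation}

We now compare objective values. By (E1), the linear part of $f_v$ changes by
\[
(\sigma-1)\ln h_i+\sum_j(q'_j-q_j)\ln p_j.
\]
For every item $j$,
\[
\psi(q'_j)-\psi(q_j)=D(q'_j+\eta,\,q_j+\eta)+(q'_j-q_j)(1+\ln p_j).
\]
Indeed, if $q_j<1$ this follows from $p_j=q_j+\eta$, and if $q_j=1$ both sides are zero. Since $\sum_j(q'_j-q_j)=\sigma-1$, we get
\[
f_v(b')-f_v(b)=(\sigma-1)(\ln h_i-1)-\sum_jD(q'_j+\eta,\,q_j+\eta).
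\]
The lemma follows from \eqref{eq:cost} and $f_v(b)=F(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}(a)]
Let $Z=\sum_{j\in N_i}b_{ij}v'_{ij}/v_{ij}$. We may assume that $Z>0$. Put $c_j=b_{ij}v'_{ij}/(Zv_{ij})$ for $j\in N_i$, and $c_j=0$ for all other items, so that $\sum_jc_j=1$.

If $b_{ij}=1$ for some $j$, then $c$ equals row $i$ of $b$, and we let $b'=b$. Otherwise we take $b'$ from Lemma~\ref{lem:adjust}. In both cases
\[
f_v(b')\ge F(v)-\sum_{j:\,c_j>0}c_j\ln\frac{c_j}{b_{ij}}.
\]
Since $c_j>0$ implies $v'_{ij}>0$, the matrix $b'$ is feasible for the profile $v'=(v'_i,v_{-i})$. In particular, $v'$ is matchable. Using $v'_{ij}/v_{ij}=Zc_j/b_{ij}$, we obtain
\[
F(v')\ge f_{v'}(b')=f_v(b')+\sum_{j:\,c_j>0}c_j\ln\frac{Zc_j}{b_{ij}}\ge F(v)+\ln Z.
\]
Subtracting $F(v_{-i})$ and exponentiating gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}(b)]
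Suppose first that $b_{ij}=1$ for some $j$. Then $N_i=\{j\}$, and no other agent spends on $j$. Deleting row $i$ shows that
\[
F(v_{-i})\ge F(v)-\ln v_{ij}+\psi(1)\ge F(v)-\ln v_{ij}.
\]
Hence $U_i(v)\le v_{ij}=h_ip_j\le V_i$. As $\eta\le1$, both bounds follow.

Otherwise, apply Lemma~\ref{lem:adjust} with $c=0$. The resulting matrix, without its zero row, is feasible for $v_{-i}$. Since $\sum_{j\in N_i}D(0,b_{ij})=1$, we get $F(v_{-i})\ge F(v)-\ln h_i$. Hence $U_i(v)\le h_i\le V_i$. For $j\in N_i$, (E1) and (E2) give $v_{ij}=h_ip_j\ge\eta h_i\ge\eta\,U_i(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}(c)]
We may assume that $\MMS_i>0$. Let $t=\MMS_i/(1+m\eta)$ and
\[
a_j=\min\big\{1,\ \max\{0,\ v_{ij}/t-\eta\}\big\}.
\]
Each bundle $B$ of a partition attaining $\MMS_i$ has $\sum_{j\in B}(v_{ij}/t-\eta)\ge1$, and therefore $\sum_{j\in B}a_j\ge1$. It follows that $\sum_ja_j\ge n$.

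Let $b^0$ be an optimal solution for $v_{-i}$, with column sums $q^0_j$. These add up to $n-1$, so we can choose numbers $0\le c_j\le\max\{0,\,a_j-q^0_j\}$ with $\sum_jc_j=1$. Whenever $c_j>0$, we have $q^0_j+c_j\le1$ and $q^0_j+c_j+\eta\le v_{ij}/t$. Adding $c$ to $b^0$ as row $i$ thus gives a feasible solution for $v$. For $c_j>0$, the convexity of $\psi$ gives
\[
\psi(q^0_j+c_j)-\psi(q^0_j)\le c_j\,\psi'(q^0_j+c_j)\le c_j\Big(1+\ln\frac{v_{ij}}t\Big).
\]
Therefore
\[
F(v)-F(v_{-i})\ge\sum_{j:\,c_j>0}c_j\Big(\ln v_{ij}-1-\ln\frac{v_{ij}}t\Big)=\ln t-1,
\]
that is, $U_i(v)\ge t/e$.
\end{proof}

\end{document}
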